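\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\let\s\mathsf

\title{Geodesic bigons that are thin on a positive proportion of their length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gerasimov and Potyagailo proved that a connected graph is hyperbolic under two conditions on its geodesic bigons: $(\s A)$ the width is at most $Y$ on a definite proportion of the length; $(\s B)$ the width exceeds a constant $Z$ on a proportion uniformly less than $1/(4Y+2)$. We weaken $\s B$: the proportion may be of order $\log Y/(Y\log\log Y)$, and $Z$ may grow sublogarithmically with the length. We then show that $\s B$ cannot be dropped. Condition $\s A$ holds in a graph roughly isometric to the Euclidean plane, and in a locally finite non-hyperbolic graph.
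\end{abstract}
\maketitle

\section{Introduction}
\subsection{Bigons and hyperbolicity}
Hyperbolicity in the sense of Gromov \cite{Gr} is usually tested on geodesic triangles. Papasoglu \cite{Pap} discovered that in a graph it can be tested on geodesic bigons. Chatterji and Niblo \cite{CN} adapted his argument to almost geodesic bigons in general geodesic spaces.

Gerasimov and Potyagailo \cite{GP} showed that it is enough to control the width of a bigon on most of its length. They were motivated by the problem of recognizing hyperbolic groups through random walks, pursued further in \cite{GP2}. We ask how much of the bigon has to be controlled.

\subsection{Discrete bigons}
All graphs are connected and carry the path metric $d$ with edges of length one.

\begin{defn}
As in \cite{GP}, a \emph{bigon} of length $|\beta|=l\geqslant1$ is a pair $\beta=(\gamma,\gamma')$ of geodesic edge paths of length $l$ with
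$d(\gamma(0),\gamma'(0))+d(\gamma(l),\gamma'(l))\leqslant1$.
Its \emph{width} at an integer time $t$ is $\s w_\beta(t)=d(\gamma(t),\gamma'(t))$. We put
\[
\phi_\beta(x)=\frac{\#\{t:\s w_\beta(t)>x\}}{|\beta|}.
\]
\end{defn}

We use \cite[Theorem 1.4]{Pap} in the following form (see \cite[1.5]{GP}).
\smallskip

$(*)$\quad\textsl{A graph in which the widths of all bigons have a common upper bound is hyperbolic.}

\subsection{The criterion of Gerasimov and Potyagailo}
Theorem 1 of \cite{GP} says that a graph is hyperbolic if, for some integers $Y,Z\geqslant0$,
\[
\s A_Y:\quad \sup_\beta\phi_\beta(Y)<1,
\qquad\qquad
\s B:\quad \sup_\beta\phi_\beta(Z)<\frac1{4Y+2}.
\]
Our first result relaxes both the bound and the threshold $Z$ in $\s B$.

\begin{thm}\label{t1}
There is an absolute constant $c>0$ with the following property. Let a graph $S$ satisfy $\s A_Y$, where $Y\geqslant1$. Let $Z(l)=o(\log l)$, and suppose that
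$\phi_\beta(Z(|\beta|))\leqslant\theta$
for all sufficiently long bigons $\beta$. If
\[
\theta<\frac1{2Y},\qquad\text{or}\qquad
Y\geqslant16\ \text{ and }\ \theta<\frac{c\log Y}{Y\log\log Y},
\]
then $S$ is hyperbolic.
\end{thm}

Since $\s A_0$ implies $\s A_1$, this contains the theorem of \cite{GP} for every $Y$.

\subsection{The main result}
The natural goal would be to remove $\s B$ altogether. This is impossible.

\begin{thm}\label{t2}
There exists $Y$ such that $\s A_Y$ holds in

\emph{(a)} a graph roughly isometric to the Euclidean plane;

\emph{(b)} a locally finite graph that is not hyperbolic.

\noindent In both graphs every bigon of length $l$ has width $O(\sqrt l)$.
\end{thm}

Here a rough isometry is a map with coarsely dense image that changes distances by a bounded additive amount. The last assertion shows that $o(\log l)$ in Theorem \ref{t1} cannot be replaced by $O(\sqrt l)$, even when $\theta=0$.

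\begin{cor}
There exist $Y$, $\varepsilon>0$, and Cayley graphs of free groups with respect to finite generating sets, such that $\phi_\beta(Y)\leqslant1-\varepsilon$ for all their bigons, while their hyperbolicity constants are unbounded.
\end{cor}

Two questions are not settled here. The graphs in Theorem \ref{t2} have unbounded degrees, and we do not know whether $\s A_Y$ suffices for graphs of bounded degree. Their bigons are shown to be thin only on a small proportion of the length, so we also do not know whether the bound on $\theta$ in Theorem \ref{t1} can be made independent of $Y$.

\subsection{Methods and their origins}
Sections 2 and 3 prove Theorem \ref{t1}. The cost of a segment is a form of the rank of \cite{GP}. Proposition \ref{sep} is a quantitative version of their rank decay argument, which goes back to \cite{Pap}. Chains of geodesics also appear in \cite{GP}. The new steps, which take us beyond the order $1/Y$, are Propositions \ref{cheap} and \ref{double}.

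Sections 4--6 prove Theorem \ref{t2} and can be read independently. The nested words defining our tracks use the same monotonicity idea as the consistent digital segments of \cite{CPS}. Weighted graphs approximating the plane with bounded additive error were constructed by Burago and Ivanov \cite{BI}; we do not use their construction.

\section{Bands and their cost}
In this section $S$ satisfies $\s A_Y$ with $Y\geqslant1$. Fix $\varepsilon\in(0,1)$ such that every bigon $\beta$ has width at most $Y$ at $\varepsilon|\beta|$ or more times. Segments of $\mathbb R$ have integer endpoints. When counting the points of a segment, we count its integers other than the right endpoint.

\subsection{The cost of a segment}
\begin{defn}
A \emph{band} is an ordered pair $(\alpha,\alpha')$ of geodesics, parametrized by the same segment, whose initial points are at distance at most $6Y$. Put $\s w(x)=d(\alpha(x),\alpha'(x))$. The \emph{cost} of a subsegment $[s,t]$ is
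\[
f[s,t]=d(\alpha(s),\alpha'(t))-(t-s).
\]
The band is \emph{separated} on $I$ if the distance between the sets $\alpha(I)$ and $\alpha'(I)$ exceeds $Y$.
\end{defn}

The triangle inequality gives
\begin{equation}\label{mono}
-6Y\leqslant f(I)\leqslant f(J)\leqslant\s w(x)\qquad\text{for }x\in J\subset I.
\end{equation}
If $d(\alpha(x),\alpha'(x'))\leqslant Y$, then $|x-x'|\leqslant7Y$. So a band that is not separated on $I$ has $\s w(x)\leqslant8Y$ for some $x\in I$.

Let $s\leqslant u\leqslant v\leqslant t$. The \emph{early path} follows a geodesic from $\alpha(s)$ to $\alpha'(u)$, and then follows $\alpha'$ to $\alpha'(t)$. The \emph{late path} follows $\alpha$ from $\alpha(s)$ to $\alpha(v)$, and then a geodesic to $\alpha'(t)$. The \emph{defect} of a path is its length minus the distance between its ends. These two paths have defects
\[
f[s,u]-f[s,t]\quad\text{and}\quad f[v,t]-f[s,t].
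\]
If at time $x-s$ the late path is still following $\alpha$ and the early path is already following $\alpha'$, then their positions are $\alpha(x)$ and $\alpha'(x-f[s,u])$.

\subsection{Separation Lemma}
\begin{prop}[Separation Lemma]\label{sep}
For every $\rho\in(0,1)$ there is $C=C(\varepsilon,\rho)$ with the following property. Let $D\geqslant6Y$ be an integer, and let a band be separated on a segment $I$ with $|I|\geqslant C^D$. Then $\s w\leqslant D$ at fewer than $\rho|I|$ points of $I$.
\end{prop}
\begin{proof}
Fix an integer $N>8/\varepsilon$ and put $n=\lfloor6ND/\rho\rfloor+1$. Choose $C$ so that $C^D\geqslant2DN^n/\rho$ for all $D$. If the assertion fails, $I$ contains a segment of length $DN^n$ on which $\s w\leqslant D$ at a proportion at least $\rho/2$ of the points. Divide it into $N$ equal children, and repeat this $n$ times.

Let $J=[s,t]$ have generation less than $n$ and cost $f\leqslant D$. Then $|f|\leqslant|J|/N$. Suppose its first child $[s,u]$ and its last child $[v,t]$ both have cost $f$. The early and late paths then form a bigon of length $|J|+f\geqslant|J|/2$. Except at $2(|J|/N+f)<\varepsilon|J|/2$ times, its sides lie on $\alpha'(J)$ and $\alpha(J)$, so its width exceeds $Y$. This contradicts the choice of $\varepsilon$. Hence some child of $J$ has cost at least $f+1$.

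By \eqref{mono}, in every generation a proportion at least $\rho/2$ of the segments have cost at most $D$. So the mean of $\min\{f,D+1\}$ increases by at least $\rho/(2N)$ from each generation to the next. This mean stays in $[-D,D+1]$, contrary to the choice of $n$.
\end{proof}

\subsection{Paths of small defect}
We extend the width of a bigon by zero beyond its length.

\begin{prop}\label{defect}
Let $\tau$ be an edge path of defect $k$, and let $\sigma$ be a geodesic with the same ends. There are at most $k+1$ bigons $\beta_i$, none longer than $\tau$, such that
\[
d(\tau(t),\sigma(t))\leqslant k+\sum_i\s w_{\beta_i}(t)\qquad(0\leqslant t\leqslant|\sigma|).
\]
\end{prop}
\begin{proof}
This is clear for $k=0$. Otherwise let $\tau[0,u]$ be the longest geodesic initial part of $\tau$. Replace $\tau[0,u+1]$ by a geodesic $\tau_0$. The resulting path $\tau'$ has defect $k-j$, where $j\in\{1,2\}$. If $j=1$, then $\tau[0,u]$ and $\tau_0$ form a bigon $\beta$. If $j=2$, they do so after $\tau_0$ is extended by the edge to $\tau(u)$.

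For $t\leqslant|\tau_0|$ we have $d(\tau(t),\tau'(t))=\s w_\beta(t)$. For larger $t$ we have $\tau'(t)=\tau(t+j)$. Apply induction to $\tau'$.
\end{proof}

\section{Proof of Theorem 1}
Let $S$ satisfy $\s A_Y$ and the hypothesis on $Z(l)$ and $\theta$, and suppose that $S$ is not hyperbolic. We bound $M=\theta Y$ from below.

\subsection{A chain of geodesics}
By $(*)$ there are arbitrarily wide bigons $(\gamma,\gamma')$. Orient them so that $\gamma(0)=\gamma'(0)$. Consider the times at which $\gamma$ is within $Y$ of the image of $\gamma'$. They include both ends, and the width at each of them is at most $2Y$. The width is $2$-Lipschitz, so we find consecutive such times $s<t$ with $L=t-s$ arbitrarily large.

In this section $L\to\infty$, and implied constants may depend on anything except the chosen bigon and $L$. Put $Z=1+\max_{l\leqslant2L}\lceil|Z(l)|\rceil=o(\log L)$. We shall use two facts, the second being a consequence of Proposition \ref{sep}.
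\smallskip

(i) A bigon of length $l\leqslant2L$ has width greater than $Z$ at no more than $\theta l+O(1)$ times.

(ii) If a band is separated on a segment of length comparable to $L$, and $D=O(Z)$, then $\s w\leqslant D$ at only $o(L)$ points of this segment.
\smallskip

Choose $\gamma'(s')$ and $\gamma'(t')$ within $Y$ of $\gamma(s)$ and $\gamma(t)$ respectively. Start with $\alpha_0=\gamma[s,t]$, parametrized from time $0$. Move its terminal point to $\gamma'(t')$ in $Y$ steps of length at most one, choosing a geodesic from $\gamma(s)$ at each step. This gives $\alpha_1,\dots,\alpha_Y$. Next move the initial point to $\gamma'(s')$ in the same way. This gives $\alpha_{Y+1},\dots,\alpha_{2Y}=\gamma'[s',t']$, which we parametrize so that they end at the same time as $\alpha_Y$.

Consecutive geodesics form a bigon, possibly after the shorter one is extended by an edge. Restrict all of them to a common segment $I=[Y,Y+L']\subset(0,L)$ with $L'=L-O(1)$. We may take $L'$ divisible by any prescribed integer. All points $\alpha_i(Y)$ are within $3Y$ of $\gamma(s)$, so every pair $(\alpha_a,\alpha_b)$ is a band. The band $(\alpha_0,\alpha_{2Y})$ is separated on $I$. By (i), the sets
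\[
E_i=\{x\in I:d(\alpha_{i-1}(x),\alpha_i(x))>Z\}\qquad(1\leqslant i\leqslant2Y)
\]
satisfy
\begin{equation}\label{Ei}
\#E_i\leqslant\theta L+O(1).
\end{equation}
Outside their union the band $(\alpha_0,\alpha_{2Y})$ has width at most $2YZ$. By (ii) we get $2Y\theta\geqslant1$, that is, $M\geqslant1/2$. This proves the first case of Theorem \ref{t1}.

\subsection{Cheap segments are rare}
Put $n=\lceil10^4M\rceil$, and let $k$ be the least integer with $(3/2)^k>4M$. We shall derive a contradiction from the assumption
\begin{equation}\label{small}
\theta\leqslant4^{-nk}/20.
\end{equation}
Take $L'$ divisible by $4^{nk}$ and put $L_j=4^{-n(k-j)}L'$ for $0\leqslant j\leqslant k$. Call a segment \emph{cheap} for a band if its cost is at most $16Y$.

\begin{prop}\label{cheap}
Let a band be separated on a segment of length $L_j$, where $j\geqslant1$. Divide this segment into $4^n$ equal parts. If $L$ is large, at most one twentieth of the parts are cheap.
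\end{prop}
\begin{proof}
Obtain the parts by dividing into quarters $n$ times. Let $J$ be a cheap segment of generation less than $n$, with quarters $J_1,\dots,J_4$, and put $k_i=f(J_i)-f(J)\geqslant0$. We claim that $k_1+k_4\geqslant1/(4\theta)$.

Suppose not. Apply Proposition \ref{defect} to the early and late paths determined by $J_1$ and $J_4$, using the same geodesic $\sigma$. By (i), the two paths are within $O(Z)$ of each other except at
\[
(k_1+k_4+2)\theta|J|+O(1)\leqslant0.35|J|+O(1)
\]
times. Since $f(J_1)=O(1)$, it follows that $\s w=O(Z)$ at $|J|/10$ or more points of $J_2\cup J_3$. This contradicts (ii) and proves the claim.

Let $\rho$ be the proportion of cheap parts in the last generation. By \eqref{mono}, the proportion in each earlier generation is at least $\rho$. As $1/(4\theta)\leqslant Y$, the mean of $\min\{f,17Y\}$ increases by at least $\rho/(16\theta)$ per generation. It stays in $[-6Y,17Y]$. Hence $\rho\leqslant368M/n<1/20$.
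\end{proof}

\subsection{Doubling Lemma}
\begin{prop}[Doubling Lemma]\label{double}
Let $L$ be large, $0\leqslant j\leqslant k$ and $a<b$. If $(\alpha_a,\alpha_b)$ is separated on a segment $J\subset I$ of length $L_j$, then
\[
\sum_{a<i\leqslant b}\#(E_i\cap J)\geqslant m_j|J|,\qquad\text{where } m_j=\tfrac12(3/2)^j.
\]
\end{prop}
\begin{proof}
For $j=0$ this follows from (ii), since the width is at most $2YZ$ outside these sets $E_i$.

Let $j\geqslant1$ and divide $J$ into parts of length $L_{j-1}$. By Proposition \ref{cheap}, at least nine tenths of them are cheap neither for $(\alpha_a,\alpha_b)$ nor for $(\alpha_b,\alpha_a)$. Let $J'$ be such a part. Let $e\in(a,b]$ be the least index for which $(\alpha_a,\alpha_e)$ is separated on $J'$.

Then $(\alpha_{e-1},\alpha_b)$ is also separated on $J'$. Otherwise there are $x,y\in J'$ with
\[
d(\alpha_a(x),\alpha_{e-1}(x))\leqslant8Y,\qquad d(\alpha_{e-1}(y),\alpha_b(y))\leqslant8Y.
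\]
This gives $d(\alpha_a(x),\alpha_b(y))\leqslant|x-y|+16Y$, so $J'$ is cheap for one of the two bands.

Apply the induction hypothesis to both separated bands on $J'$. Only $E_e$ is counted twice, and $\#E_e\leqslant|J'|/10$ by \eqref{Ei} and \eqref{small}. Thus
\[
\sum_{a<i\leqslant b}\#(E_i\cap J')\geqslant(2m_{j-1}-0.1)|J'|\geqslant1.8\,m_{j-1}|J'|.
\]
Sum over the parts $J'$ and use $0.9\cdot1.8>3/2$.
\end{proof}

\subsection{End of the proof}
Apply Proposition \ref{double} to $(\alpha_0,\alpha_{2Y})$ on $I$. Together with \eqref{Ei} it gives $m_k\leqslant2M$, contrary to the choice of $k$. So \eqref{small} is false, and $Y=M/\theta<20M\,4^{nk}$. Therefore $\log Y\leqslant CM\log(4M)$ with an absolute constant $C$. For $Y\geqslant16$ this implies $M\geqslant c\log Y/\log\log Y$ with an absolute $c>0$. Theorem \ref{t1} follows.\qed

\section{Tracks and routes in the plane}
From now on $\Omega$ is either $\mathbb R^2$ or a square $[0,4^k]^2$, and $|\cdot|$ is the Euclidean norm. \emph{All constants, including implied ones, are absolute}; in particular they do not depend on $\Omega$.

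A \emph{lattice path} is an edge path in the standard grid $\mathbb Z^2$. The \emph{direction} of a path from $x$ to $y\ne x$ is $e=(y-x)/\|y-x\|_1$. We call the path $\xi$ \emph{$C$-straight} if
\begin{equation}\label{straight}
|\xi(t)-\xi(s)-(t-s)e|\leqslant C\sqrt{|t-s|}\qquad\text{for all }s,t.
\end{equation}
Two vertices of such a path that are $m$ steps apart are at distance at least $m/2-O(C^2)$.

\subsection{Tracks}
For $j\geqslant0$ and $0\leqslant n\leqslant2^j$ define words in the letters $0,1$ by
\[
W_0(n)=n,\qquad W_j(n)=W_{j-1}(\lfloor n/2\rfloor)^2\,W_{j-1}(\lceil n/2\rceil)^2.
\]
The word $W_j(n)$ has $4^j$ letters, of which $2^jn$ are ones. If $n\leqslant n'$, then $W_j(n)\leqslant W_j(n')$ letter by letter.

\begin{defn}
An \emph{increasing node} of level $j$ is a point of $2^j\mathbb Z^2$ whose coordinate sum is divisible by $4^j$. An \emph{increasing track} of level $j$ starts at such a node and follows a word $W_j(n)$, where $0$ is a step to the right and $1$ is a step up. \emph{Decreasing} nodes and tracks are the reflections of these in the horizontal axis. A track may be traversed in either direction.
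\end{defn}

For $i\leqslant j$, the word $W_j(n)$ is a concatenation of words $W_i(n')$ with $|n'-2^{i-j}n|<1$. So a track of level $j$ consists of tracks of level $i$, whose directions differ from its own by $O(2^{-i})$. An arc with $m$ steps splits into such subtracks, with at most six of each level $i\leqslant\log_4m$. Adding their errors, which are at most $\sqrt2\cdot2^i$ each, shows that \emph{every track is $17$-straight}.

We shall use the following \emph{rounding} at level $j$. Take a Euclidean segment in $\Omega$ along which both coordinates are non-decreasing. Consider its points with coordinate sum in $4^j\mathbb Z$. Round the second coordinate of each down, and the first up, to multiples of $2^j$. Consecutive rounded points are joined by increasing tracks of level $j$. These lie in $\Omega$, within $20\cdot2^j$ of the segment. Reflection treats the other segments. In particular, every segment of length $2\cdot4^j$ in $\Omega$ has a track of level $j$ in its $20\cdot2^j$-neighbourhood.

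\begin{prop}\label{rigid}
Let $\delta\geqslant1$. Suppose that two arcs of tracks have their initial points within $\delta$ of each other, and likewise their terminal points. Then all but $O(\delta^2)$ vertices of each arc belong to the other.
\end{prop}
\begin{proof}
Suppose first that the tracks have the same type, say increasing. Parametrize them by the coordinate sum. The parameter intervals of the arcs agree up to $O(\delta)$ at each end. Over the parameter interval of the track of smaller level, the other track restricts to a track of that same level. The letterwise order therefore shows that the difference $\Delta$ of their second coordinates is monotone. It is $O(\delta)$ at the ends of the common interval of the arcs, hence throughout.

Choose $i$ with $2^i=O(\delta)$ and $2^i>\max|\Delta|$. If either track has level less than $i$, there is nothing to prove. Otherwise $\Delta$ is divisible by $2^i$ at all multiples of $4^i$. It vanishes there, and by monotonicity it vanishes between them.

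If the types differ, then one coordinate changes by only $O(\delta)$ along both arcs. They lie in a strip of width $O(\delta)$ parallel to an axis. Choose $2^i=O(\delta)$ larger than this width. Every track of level $i$ in the strip is a straight segment, and all such tracks lie on one line. So both arcs lie on this line, apart from $O(4^i)$ steps at their ends.
\end{proof}

\subsection{Markers}
Let $j_0$ be a large constant, and let $x,y\in\Omega\cap\mathbb Z^2$. A track $T\subset\Omega$ of level $j\geqslant j_0$ \emph{serves} the pair $\{x,y\}$ if it lies in the $101\cdot2^j$-neighbourhood of the segment $[x,y]$ and
\[
|x-y|\geqslant20\cdot4^j,\qquad 4\cdot4^j\leqslant\operatorname{dist}(T,\{x,y\})\leqslant10\cdot4^j.
\]
By rounding, there is a serving track near each end of $[x,y]$ at every level $j\geqslant j_0$ with $20\cdot4^j\leqslant|x-y|$.

A rectangle of size $O(4^j)\times O(2^j)$ contains only $O(1)$ tracks of level $j$. Indeed, if it contains an increasing one and $j$ is large, then its long side is uniformly transverse to the lines of constant coordinate sum. So it contains $O(1)$ increasing nodes of level $j$. The decreasing case is symmetric. Thus each pair is served by $O(1)$ tracks of each level.

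Call distinct tracks of levels $j,j'$ \emph{neighbours} if they serve a common pair and are within $4^{\max(j,j')}$ of each other. Then $|j-j'|\leqslant1$. All neighbours of a track $T$ of level $j$ lie in one rectangle of size $O(4^j)\times O(2^j)$ around $T$, so there are $O(1)$ of them.

For a constant $\kappa\geqslant4$, we now choose in each track $T\subset\Omega$ of level $j\geqslant j_0$ a subtrack of level $j-\kappa$, called its \emph{marker}. We require that
\begin{equation}\label{apart}
\text{markers of neighbours are at distance at least }100\cdot4^{\max(j,j')-\kappa}.
\end{equation}
Make the choices one at a time. A track offers $4^\kappa$ candidates, and each neighbour excludes $O(1)$ of them, with a bound independent of $\kappa$. So the choice is possible for large $\kappa$. Fix $\kappa$, and then take $j_0$ large compared with it.

The bound in \eqref{apart} now holds for any two tracks serving a common pair. Note that the marker of a track does not depend on the pair it serves.

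\subsection{Routes}
\begin{prop}\label{routes}
There is an integer $C_0$ such that any distinct $x,y\in\Omega\cap\mathbb Z^2$ are joined by a lattice path $\xi\subset\Omega$ with the following properties.

\emph{(R1)} It is $C_0$-straight.

\emph{(R2)} It is cut into arcs of tracks by vertices called \emph{junctions}. A disc of radius $r$ whose centre is at distance at least $3r$ from $\{x,y\}$ contains at most $C_0$ junctions.

\emph{(R3)} It contains the marker of every track serving $\{x,y\}$.
\end{prop}
\begin{proof}
If $|x-y|<20\cdot4^{j_0}$, take any monotone lattice path and cut it into edges, which are tracks of level $0$. Otherwise let $e$ be the direction from $x$ to $y$. By \eqref{apart}, the markers in (R3) have disjoint projections to $[x,y]$. Order and orient them from $x$ to $y$. A marker of level $i$ then has direction $e+O(2^{-i})$.

All admissible levels occur near both ends. Hence the first and last markers are within $O(1)$ of $x$ and $y$; join them to these points by monotone paths cut into edges. For the same reason, consecutive markers have levels differing by $O(1)$.

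Let $P$ be the end of one marker and $Q$ the beginning of the next, and let $i$ be the smaller of their levels. Then $100\cdot4^i\leqslant|P-Q|=O(4^i)$, and the direction from $P$ to $Q$ is $e+O(2^{-i})$. After reflection and reversal we may assume that $Q-P$ has non-negative coordinates.

If both markers are increasing, round $[P,Q]$ at level $i$. If one is decreasing, then $e$ is within $O(2^{-i})$ of an axis. Move $P$ forwards and $Q$ backwards parallel to this axis, each by less than $4^i$, to reach increasing nodes of level $i$. This is possible because $P,Q\in2^i\mathbb Z^2$, and both moves follow arcs of straight tracks of level $i$. Round the segment between the new points. In either case we obtain a monotone path from $P$ to $Q$, which therefore stays in $\Omega$.

Apart from $O(1)$ edges at its ends, $\xi$ consists of $O(1)$ arcs for each level $i$. Each is an arc of a track of level $i$ with direction $e+O(2^{-i})$, and lies at distance comparable to $4^i$ from $\{x,y\}$. This gives (R2). A subpath with $m$ steps meets $O(1)$ arcs with $4^i>m$, each contributing $O(\sqrt m)$ to \eqref{straight}. The other arcs contribute $\sum_{4^i\leqslant m}O(2^i)=O(\sqrt m)$. This gives (R1).
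\end{proof}

Fix such a path, with its junctions, for each unordered pair $\{x,y\}$, and call it the \emph{route} of the pair. For $x=y$ the route is a single point.

We reparametrize routes by Euclidean length along their chords. For each integer $0\leqslant s\leqslant\lceil|x-y|\rceil$, choose a vertex $\xi[s]$ whose coordinate along the line from $x$ to $y$ is within $1$ of $s$. Take $x$ and $y$ for the extreme values of $s$. By (R1), two vertices whose coordinates along this line differ by $r$ are $O(r+1)$ steps apart, and their perpendicular coordinates differ by $O(\sqrt{r+1})$. Their distance is therefore $r+O(1)$. So there is an integer $C_1$ such that
\begin{equation}\label{param}
\bigl|\,|\xi[s]-\xi[t]|-|s-t|\,\bigr|\leqslant C_1,
\end{equation}
and every vertex of $\xi$ between $\xi[s]$ and $\xi[t]$ is within $C_1$ of some $\xi[u]$ with $u$ between $s$ and $t$.

\section{Ports, lanes and legs}
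\subsection{The graph $S(\Omega)$}
A \emph{port} is a pair $a=(\xi,x)$, where $\xi$ is a route and $x$ is a point of $\xi\cap\mathbb Z^2$. Its position is $\pi a=x$. For distinct ports $a=(\xi,x)$ and $b=(\xi',y)$, let $N(a,b)$ be the number of points within $2|x-y|$ of $\{x,y\}$ that are junctions of $\xi$ or of $\xi'$. Put
\[
K=C_1+2,\qquad H=K(2C_0+1),
\]
\begin{equation}\label{length}
\ell(a,b)=\lceil|x-y|\rceil+3H-K\min\{N(a,b),\,2C_0+1\}.
\end{equation}
Thus
\begin{equation}\label{toll}
|x-y|+2H\leqslant\ell(a,b)\leqslant|x-y|+3H+1.
\end{equation}

The graph $S(\Omega)$ is built from the set of ports in two steps.
\smallskip

1. Join each pair of distinct ports $a,b$ by a new path $a=v_0,\dots,v_{\ell(a,b)}=b$, called a \emph{lane}. The \emph{route of this lane} is the route $\zeta$ of $\{\pi a,\pi b\}$. Put $\pi v_s=\zeta[\min\{s,\lceil|\pi a-\pi b|\rceil\}]$.

2. Join each inner vertex $v$ of this lane to the port $(\zeta,\pi v)$ by a new path of length $4H$, called a \emph{leg}. Let $\pi$ be constant on the leg.
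\smallskip

At an interior point of an edge, let $\pi$ take its value at one of the ends. Each component of the complement of the ports is a tree, consisting of an open lane with its legs. We call it a \emph{comb}. If $\Omega$ is a square, the graph is finite.

\subsection{Geodesics}
\begin{prop}\label{geod}
The only geodesic between two distinct ports is their lane. Consequently every geodesic contains at most two ports. For all points $p,q$ of $S(\Omega)$,
\[
d(p,q)=|\pi p-\pi q|+O(1).
\]
\end{prop}
\begin{proof}
Cut a simple path between ports at all the ports it visits. Each piece is either a whole lane or contains a leg. By \eqref{param}, the length of a piece containing a leg exceeds the distance between the positions of its ends by at least $4H-C_1>3H+1$. For a lane the excess is at least $2H$. So a path with a leg, or with two or more pieces, has total excess greater than $3H+1$. By \eqref{toll} it is longer than the direct lane.

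A geodesic thus consists of at most three pieces lying in closures of combs, and \eqref{param} gives $d(p,q)\geqslant|\pi p-\pi q|-O(1)$. For the opposite inequality, move $p$ and $q$ to ports at distance $O(1)$ and use \eqref{toll}.
\end{proof}

Every lattice point of $\Omega$ is the position of a port, so $\pi:S(\Omega)\to\Omega$ is a rough isometry.

If a geodesic runs along one lane during a time interval, we call the corresponding subpath of the route of the lane its \emph{trace} during that interval. Every vertex of the trace is within $C_1$ of the $\pi$-image of the geodesic. Note also that a geodesic is on a lane whenever it is more than $4H$ from its ends and from its ports.

\section{Proof of Theorem 2}
\subsection{Shared points}
Consider a bigon in $S(\Omega)$. If its sides have different endpoints at one end, extend both to the midpoint of the edge between them. We obtain geodesics $\gamma_1,\gamma_2$ from a point $p$ to a point $q$. Let $l$ be their length, which we assume large.

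Take orthonormal coordinates $(h,z)$ in the plane with origin $\pi p$ and with $\pi q$ on the positive $h$-axis. By Proposition \ref{geod}, the distances from $\pi\gamma_i(t)$ to $\pi p$ and $\pi q$ are $t+O(1)$ and $l-t+O(1)$. Hence
\begin{equation}\label{lens}
h(\pi\gamma_i(t))=t+O(1),\qquad
|z(\pi\gamma_i(t))|=O\bigl(\sqrt{1+\min\{t,l-t\}}\bigr).
\end{equation}
In particular the width is $O(\sqrt l)$.

Call a lattice point \emph{shared} if it is within $C_1$ of the $\pi$-images of both sides. A shared point lies within $O(1)$ of the positions of both sides at some integer time of the bigon. The width at that time is $O(1)$, and each time accounts for $O(1)$ shared points. So to prove $\s A_Y$ it suffices to find at least a constant times $l$ shared points. Short bigons are then handled by increasing $Y$.

\subsection{Gates}
Let $\Theta$ be a sufficiently large constant power of $4$. Let $r=4^j$ be large, with $\Theta r\leqslant l$. A \emph{gate of scale $r$} is a track of level $j$ contained in
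\[
\Omega\cap\{5r\leqslant h\leqslant9r,\ |z|\leqslant100\sqrt r\}.
\]
Rounding the part $6r\leqslant h\leqslant8r$ of $[\pi p,\pi q]$ shows that gates exist.

\begin{prop}\label{gates}
Suppose a side runs along one lane, with route $\xi$, during $[r/\Theta,\Theta r]$. Consider its trace during this interval.

\emph{(a)} If $\xi$ has an end within $r/\Theta$ of the origin, the trace contains the marker of every gate of scale $r$.

\emph{(b)} If the trace contains no junction of $\xi$, it contains a gate of scale $r$.
\end{prop}
\begin{proof}
Let the trace go from $u$ to $v$, and orient $\xi$ accordingly. By \eqref{lens},
\[
h(u)=\frac r\Theta+O(1),\quad z(u)=O(\sqrt{r/\Theta}),\quad
h(v)=\Theta r+O(1),\quad z(v)=O(\sqrt{\Theta r}).
\]
So the direction of any $O(1)$-straight path containing the trace makes an angle $O((\Theta r)^{-1/2})$ with the $h$-axis.

(a) Let $x$ be the given end and $y$ the other one. By (R1), $x$ is $O(r/\Theta)$ steps from $u$. It is therefore the initial end, $z(x)=O(\sqrt{r/\Theta})$, and $h(y)\geqslant\Theta r/2$. For large $\Theta$, the part of $[x,y]$ with $h\leqslant9r$ satisfies $|z|\leqslant\sqrt r$. Thus every gate of scale $r$ serves $\{x,y\}$, and its marker lies on $\xi$ by (R3). By (R1), the vertices of $\xi$ before $u$ have $h<5r$, and those after $v$ have $h>9r$. So the marker lies in the trace.

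(b) The trace is an arc of a single track, of level at least $j$. Let $e$ be the direction of this track, so that $1/\sqrt2\leqslant|e|\leqslant1$. Consider the vertices $m$ steps after $u$ with $6r\leqslant m|e|\leqslant8r$. They include a whole subtrack of level $j$. Since $m\leqslant12r$ and tracks are $17$-straight, they satisfy $5r\leqslant h\leqslant9r$ and
\[
|z|\leqslant17\sqrt{12r}+O(\sqrt{r/\Theta})\leqslant100\sqrt r.\qedhere
\]
\end{proof}

\subsection{Overlap Lemma}
\begin{prop}[Overlap Lemma]\label{overlap}
There is a constant $\eta\in(0,1)$ such that the following holds for all sufficiently large $R\leqslant l/2$. Suppose one side runs along a single lane during $[\eta R,R]$, and the route of this lane has an end within $\eta R$ of the origin. Then there are at least $\eta R$ shared points.
\end{prop}
\begin{proof}
Let $r_1$ be the largest power of $4$ not exceeding $R/\Theta$. Put $r_i=\Theta^{-3(i-1)}r_1$ for $1\leqslant i\leqslant3(C_0+2)$, and call $[r_i/\Theta,\Theta r_i]$ the $i$-th window. Choose the constant $\eta$ so that $\eta R\leqslant4^{-\kappa}r_i/\Theta$ for all these $i$. By Proposition \ref{gates}(a), the trace of the given side contains the marker of every gate of every scale $r_i$. Each marker has at least $\eta R$ vertices. It remains to find one of them in a trace of the other side.

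Split the windows into three groups of $C_0+2$ consecutive ones. The other side has at most two ports, so it runs along a single lane throughout the convex hull of some group. Let $\xi$ be the route of that lane, and let $r$ be the largest scale in the group.

If $\xi$ has an end within $r/\Theta$ of the origin, apply Proposition \ref{gates}(a). Otherwise, by (R2), at most $C_0$ junctions of $\xi$ lie within $r/(3\Theta)$ of the origin. By \eqref{lens}, the traces during the remaining $C_0+1$ windows of the group are disjoint and lie in this disc. One of them has no junction. By Proposition \ref{gates}(b) it contains a gate, and hence the marker of that gate.
\end{proof}

\subsection{Verification of $\s A_Y$}
Fix a sufficiently small constant $\varepsilon\leqslant\eta/40$. Put $R=\varepsilon l$ and $R'=\eta R/2$. Suppose that there are fewer than $R'/3$ shared points. We obtain a contradiction in four steps.
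\smallskip

\emph{Step 1: one side meets a port during $[0,R']$.}
Otherwise both sides stay in the comb of $p$, and both are on its lane at time $R'/2$. If they run in opposite directions, their positions at that time are $R'-O(1)$ apart, contrary to \eqref{lens}. So they coincide up to that time, which gives at least $R'/3$ shared points.

Number the sides so that $\gamma_1$ meets a port during $[0,R']$.
\smallskip

\emph{Step 2: all ports of $\gamma_1$ occur during $[0,R]$, and all ports of $\gamma_2$ during $[l-R,l]$.}
If $\gamma_1$ had a second port after time $R$, it would run along the lane between its ports during $[\eta R,R]$. The route of this lane starts within $R'+O(1)\leqslant\eta R$ of the origin. Proposition \ref{overlap} would give too many shared points.

Now apply Step 1 from the end $q$. Some side has a port during $[l-R',l]$, and it must be $\gamma_2$. The preceding argument, applied from $q$, proves the assertion for $\gamma_2$.

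In particular $p$ and $q$ are not ports. Let $\lambda$ and $\mu$ be the lanes of their combs, with routes $\xi_\lambda$ and $\xi_\mu$. During $[2R,l-2R]$, the side $\gamma_2$ runs along $\lambda$ and the side $\gamma_1$ runs along $\mu$.
\smallskip

\emph{Step 3: the two routes.}
Proposition \ref{overlap}, with $20R/\eta$ in place of $R$, shows that neither $\xi_\lambda$ nor $\xi_\mu$ has an end within $20R$ of the origin.

Let $a$ and $b$ be the first and last ports of $\gamma_1$. Their positions are within $R+O(1)$ of the origin. So $\gamma_1$ leaves the comb of $\lambda$ through a leg, and enters the comb of $\mu$ through a leg. This means that
\[
a=(\xi_\lambda,\pi a),\qquad b=(\xi_\mu,\pi b).
\]

Consider the traces of the two sides during $[5R,l-5R]$. By \eqref{lens}, their corresponding ends are within $O(\sqrt R)$ of each other. If $\xi_\lambda=\xi_\mu$, then by (R1) the traces agree apart from $O(\sqrt R)$ steps. If neither trace contains a junction of its route, then by Proposition \ref{rigid} they agree apart from $O(R)$ vertices. For small $\varepsilon$, either case gives at least $l/2$ shared points.

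Therefore $\xi_\lambda\ne\xi_\mu$, so that $a\ne b$. Moreover, one of these routes has a junction $u$ whose distance from the origin is strictly between $4R$ and $l$.
\smallskip

\emph{Step 4: a shortcut.}
Let $v$ be a vertex of $\mu$ visited by $\gamma_1$ at time $l-3R+O(1)$, and put $b'=(\xi_\mu,\pi v)$.

The junctions counted by $N(a,b)$ lie within $3R+O(1)\leqslant4R$ of the origin. By Step 3 and (R2), there are at most $2C_0$ of them. All of them are counted by $N(a,b')$, and so is $u$. Hence the minimum in \eqref{length} is larger for $(a,b')$ than for $(a,b)$, and
\[
\ell(a,b')\leqslant\ell(a,b)+|\pi b-\pi v|+1-K
<\ell(a,b)+|\pi b-\pi v|-C_1.
\]
The part of $\gamma_1$ from $a$ to $v$ consists of the lane from $a$ to $b$, a leg, and a part of $\mu$. By \eqref{param} its length is at least
\[
\ell(a,b)+4H+|\pi b-\pi v|-C_1.
\]
The lane from $a$ to $b'$, followed by the leg from $b'$ to $v$, has length $\ell(a,b')+4H$, which is strictly smaller. This is impossible, since $\gamma_1$ is geodesic.
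\smallskip

We have proved that there are constants $Y$ and $\varepsilon_0>0$, independent of $\Omega$, such that
\begin{equation}\label{final}
\phi_\beta(Y)\leqslant1-\varepsilon_0\qquad\text{for every bigon $\beta$ in $S(\Omega)$.}
\end{equation}

\subsection{End of the proof of Theorem 2, and the Corollary}
The graph $S(\mathbb R^2)$ proves (a).

The graphs $S_k=S([0,4^k]^2)$ are finite. By Proposition \ref{geod} their hyperbolicity constants tend to infinity, as one sees by applying the four-point condition to the corners of the square. Join $S_k$ to $S_{k+1}$ by a single edge for every $k$. The resulting graph is locally finite and contains each $S_k$ isometrically, so it is not hyperbolic. Any bigon in it splits at cut vertices into common edges and bigons lying in the graphs $S_k$. Thus \eqref{final} and the bound $O(\sqrt l)$ on the width persist. This proves (b).\qed
\smallskip

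For the Corollary, fix a vertex $v_0$ of $S_k$. Let $F$ be the free group on symbols $x_v$, one for each vertex $v\ne v_0$, and put $x_{v_0}=1$. The elements $x_u^{-1}x_v$, where $uv$ runs over the edges of $S_k$, generate $F$. The corresponding Cayley graph is the union of the copies $\{gx_v\}_v$ of $S_k$, for $g\in F$.

The incidence graph of these copies and the elements of $F$ is a tree: it is the universal cover of the graph with two vertices joined by one edge for each $v$. So the copies are isometrically embedded and meet only at cut vertices. As above, \eqref{final} persists, while the hyperbolicity constants tend to infinity with $k$.\qed

\begin{thebibliography}{CPS}
\bibitem[BI]{BI} D. Burago and S. Ivanov, \textsl{Uniform approximation of metrics by graphs}, arXiv:1210.2435.
\bibitem[CN]{CN} I. Chatterji and G. A. Niblo, \textsl{A characterization of hyperbolic spaces}, arXiv:math/0410035.
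\bibitem[CPS]{CPS} T. Christ, D. P\'alv\"olgyi and M. Stojakovi\'c, \textsl{Consistent digital line segments}, arXiv:1009.2142.
\bibitem[GP]{GP} V. Gerasimov and L. Potyagailo, \textsl{Integral criteria of hyperbolicity for graphs and groups}, arXiv:2212.13199.
\bibitem[GP2]{GP2} V. Gerasimov and L. Potyagailo, \textsl{Characterization of hyperbolic groups via random walks}, arXiv:2507.22005.
\bibitem[Gr]{Gr} M. Gromov, \textsl{Hyperbolic groups}, in: Essays in Group Theory (S. M. Gersten, ed.), MSRI Publications 8, Springer, 1987, 75--263.
\bibitem[Pap]{Pap} P. Papasoglu, \textsl{Strongly geodesically automatic groups are hyperbolic}, Invent. Math. \textbf{121} (1995), 323--334.
\end{thebibliography}
\end{document}
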